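\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}

\begin{document}

\title{A Short Proof of the Storage Bounds for Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit Tian's outer bounds on the storage cost and the download cost of private information retrieval with arbitrary storage codes. The principal bound, which forces a capacity-achieving code to store more than $K-1$ of the $K$ messages per database on average, is derived here from two short entropy chains. One retrieves all the messages while holding the query to one database fixed, and the other is the capacity converse of Sun and Jafar with one slack term retained. The same two inequalities reduce a coefficient in the bound from exponential to linear in $K$. We then give a short proof of the pseudo-message bound for two messages and two databases, in a form that holds for any number of messages and databases.
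\end{abstract}

\section{Introduction}

In private information retrieval (PIR) \cite{CGKS}, a user obtains one of $K$ messages from $N$ databases, none of which may learn which message is wanted. Sun and Jafar \cite{SJ} determined the smallest download cost per database to be
\begin{align}
\beta_0\triangleq\sum_{k=1}^K N^{-k}=\frac{N^K-1}{N^K(N-1)}.
\end{align}

Storing less generally means downloading more. The price is known for separately MDS-coded messages \cite{BU} and for uncoded storage \cite{AKT}, and unrestricted codes for $N=K=2$ were studied in \cite{SJmulti,TSCshannon}. For unrestricted codes and general parameters, Tian \cite{Tian} proved two outer bounds on the storage cost $\alpha$ and the download cost $\beta$, one for each extreme point of the tradeoff; they are Theorems \ref{thm:cutset} and \ref{thm:main} below. The second is the harder one. Its proof in \cite{Tian} sets up coupled recursions for two sequences of joint entropies, establishes one of them by repeatedly applying submodularity with shifting weights, and combines them by a backward induction. Guo, Zhou and Tian \cite{GZT} later formulated a relaxed entropic linear program for symmetrized codes, and extracted further explicit bounds from it.

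Our main result is a direct proof of Theorem \ref{thm:main}. Give the user the content of one database, and let it retrieve the messages one after another. By privacy, a second database can be sent the same query every time, so each retrieval after the first needs only $N-2$ new answers. The new information in these answers is bounded by a quantity that the capacity converse discards, and so it must be small when $\beta$ is close to $\beta_0$. Each of these two observations takes one chain of inequalities, and the theorem follows by substituting one into the other. The coupled recursions and the induction disappear, and no symmetrization or linear program is needed. The other results of the paper are by-products, and the proof of Theorem \ref{thm:main} does not use them.

The ingredients have precedents. Holding one query fixed while the desired message varies goes back to the single-server bound of \cite{CGKS} and its extension in \cite[Theorem 2.2]{BEP}, and it serves as a normalization in \cite{SJmulti,TSCshannon}. Our Lemma \ref{lem:download} is the recursion of \cite{SJ}, whose equality conditions were studied in \cite{TSCcap,SJldc}. Conditioning answers on stored content appears in \cite{AKT} and in the proof of \cite[Lemma 2]{Tian}. The pseudo messages of Section \ref{sec:pseudo} are from \cite{Tian}, which builds on \cite{Ozarow,ZY}. What we contribute is the way these ideas are combined. All the outer bounds below are proved from the definitions.

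\section{Problem Definition}

The model is that of \cite{Tian}, with $N\geq 2$ throughout.

\subsection{Codes and Requirements}

The messages $W_1,\ldots,W_K$ are independent and uniform on a finite set $\mathcal{X}^L$. Logarithms are taken to base $|\mathcal{X}|^L$, so that $H(W_k)=1$. We write $W_{1:k}=(W_1,\ldots,W_k)$ and $W=W_{1:K}$. Database $n$ stores a function $S_n\in\mathcal{S}_n$ of $W$. The user holds a finite random key $\F$ independent of $W$. To retrieve $W_k$, it sends the query $Q_n^{[k]}=\phi_n(k,\F)$ to database $n$, which returns
\begin{align}
A_n^{[k]}=\varphi_n(Q_n^{[k]},S_n).
\end{align}
This answer is a string over a finite alphabet $\mathcal{Y}$, and its length $\ell_n$ is determined by the query. A PIR code must meet two requirements.
\begin{enumerate}
\item \textbf{Correctness:} for every $k$, the message $W_k$ is a function of $(A_{1:N}^{[k]},\F)$.
\item \textbf{Privacy:} for every $n$, the distribution of $Q_n^{[k]}$ is the same for all $k$.
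\end{enumerate}

\subsection{Costs and Answer Entropies}

The storage and download costs of database $n$ are $\alpha_n=\log|\mathcal{S}_n|$ and $\beta_n=\mathbb{E}(\ell_n)\log|\mathcal{Y}|$. Their averages over $n$ are denoted by $\alpha$ and $\beta$.

Call a finite random variable $Z$ \emph{side information} if $\F$ is independent of $(W,Z)$. Any function of $W$ is an example. For such $Z$, define
\begin{align}
h_n(Z)\triangleq H(A_n^{[k]}|Z,\F)=\sum_q \Pr(Q_n^{[k]}=q)\,H(\varphi_n(q,S_n)|Z),\qquad h(Z)\triangleq\frac1N\sum_{n=1}^N h_n(Z).\label{eq:h}
\end{align}
The sum over $q$ shows, by privacy, that $h_n(Z)$ does not depend on $k$. Enlarging $Z$ cannot increase $h_n(Z)$. We also have $H(S_n)\leq\alpha_n$ and $h_n(\emptyset)\leq\beta_n$, the latter because the answer to $q$ takes at most $|\mathcal{Y}|^{\ell_n(q)}$ values.

\section{The Two Extreme Points}

We treat the point of least storage first, since it shows the role of a fixed query in the simplest setting.

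\subsection{Download Cost at Minimum Storage}

\begin{theorem}[{\cite[Theorem 1]{Tian}}]\label{thm:cutset}
Every PIR code satisfies $(N-1)\alpha+\beta\geq K$.
\end{theorem}

\begin{proof}
Fix a database $m$ and a query $q$ that it receives with positive probability. By privacy, for every $k$ some key value of positive probability sends $q$ to database $m$ when $W_k$ is wanted. Thus $\varphi_m(q,S_m)$ and $(S_n)_{n\neq m}$ together determine every message, and
\begin{align}
K\leq\sum_{n\neq m}\alpha_n+H(\varphi_m(q,S_m)).
\end{align}
Average over $q$ using (\ref{eq:h}), and then over $m$.
\end{proof}

In particular, $\alpha=K/N$ forces $\beta\geq K/N$, which is the cost of downloading everything.

\subsection{Storage Cost at Minimum Download}

\begin{theorem}[{\cite[Theorem 2]{Tian}}]\label{thm:main}
For $N\geq3$, every PIR code satisfies
\begin{align}
\frac{\alpha+(N-1)\beta}{N-2}+N^{K-1}\beta\geq\frac{K}{N-2}+\frac{N^K-1}{N(N-1)}.\label{eq:main}
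\end{align}
\end{theorem}

At $\beta=\beta_0$ this gives $\alpha\geq K-1+N^{-K}$, so a capacity-achieving code saves less than one message per database over full replication.

The proof uses the \emph{residuals}
\begin{align}
R_{n,k}\triangleq\max_j h_j(S_n,W_{1:k}),\qquad R_k\triangleq\frac1N\sum_{n=1}^N R_{n,k},\qquad k=1,\ldots,K.
\end{align}
In words, $R_{n,k}$ is the most that a single answer can tell someone who already knows $S_n$ and the first $k$ messages. The next two lemmas hold for all $N\geq2$ and are proved in Appendix \ref{app:lemmas}. The first says that saving storage requires large residuals.

\begin{lemma}\label{lem:storage}
$\displaystyle \alpha+(N-1)\beta+(N-2)\sum_{k=1}^{K-1}R_k\geq K$.
\end{lemma}

The second says that residuals are paid for in download.

\begin{lemma}\label{lem:download}
$\displaystyle \sum_{k=1}^{K-1}N^{-k}R_k\leq\beta-\beta_0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
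Lemma \ref{lem:download} gives $\sum_{k=1}^{K-1}R_k\leq N^{K-1}(\beta-\beta_0)$. Substituting in Lemma \ref{lem:storage},
\begin{align}
\alpha+(N-1)\beta+(N-2)N^{K-1}(\beta-\beta_0)\geq K.\label{eq:main2}
\end{align}
Since $N^{K-1}\beta_0=\frac{N^K-1}{N(N-1)}$, dividing by $N-2$ gives (\ref{eq:main}).
\end{proof}

This substitution ignores the fact that $R_1\geq R_2\geq\cdots$. Using it yields a sharper bound, proved in Appendix \ref{app:slope} along with its corollary. For $K\geq 2$, put $\gamma\triangleq\sum_{k=1}^{K-1}N^{-k}=N\beta_0-1$.

\begin{proposition}\label{prop:slope}
For $K\geq2$, the factor $N^{K-1}$ in (\ref{eq:main2}) can be replaced by $(K-1)/\gamma$, which is at most $N(K-1)$.
\end{proposition}

The new factor equals $N^{K-1}$ for $K=2$ and is smaller for $K\geq3$. It extends the one-message approximation from a point to an interval. Recall from \cite{AKT} that uncoded storage achieves the pairs $(\alpha,\beta)=\big(\frac{tK}{N},\frac1N\sum_{i=0}^{K-1}t^{-i}\big)$, $t=1,\ldots,N$, and their convex combinations. Let $\beta_1$ be the download cost for $t=N-1$, and let $\alpha_{\rm u}(\beta)$, $\beta_0\leq\beta\leq\beta_1$, describe the segment between the points $t=N$ and $t=N-1$.

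\begin{corollary}\label{cor:interval}
For $N\geq3$ and $K\geq2$, every PIR code with $\beta_0\leq\beta\leq\beta_1$ has $\alpha>\alpha_{\rm u}(\beta)-1$.
\end{corollary}

We make no claim here about how Proposition \ref{prop:slope} compares with the bounds of \cite{GZT}.

\section{A General Outer Bound via Pseudo Messages}\label{sec:pseudo}

For $N=K=2$, Theorem 3 of \cite{Tian} states that $3\alpha+8\beta\geq10$. Its proof is a long derivation for symmetrized codes, found with computer assistance, and \cite{Tian} remarks that it seems hard to extend. It is a special case of the following bound.

\begin{theorem}\label{thm:pseudo}
Let $N,K\geq2$ and $\lambda=\max\{K/\beta_0,\;N(N-1)(K-1)\}$. Every PIR code satisfies
\begin{align}
\alpha+\lambda(\beta-\beta_0)\geq K-1+\frac{K(N-1)}{N(N^K-1)}.\label{eq:pseudo}
\end{align}
\end{theorem}

\begin{corollary}
For $N=K=2$, every PIR code satisfies $3\alpha+8\beta\geq10$.
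\end{corollary}

Indeed, in this case $\beta_0=3/4$, $\lambda=8/3$, and the right side of (\ref{eq:pseudo}) is $4/3$. For all $N,K\geq2$, the right side exceeds $K-1+N^{-K}$, because $K(N-1)\geq N$.

To prove the theorem, we let each database draw a guess of $W_1$ from its own content. Given $W$, choose $U_1,\ldots,U_N$ independently of one another and of $\F$, with $U_n$ distributed as $P_{W_1|S_n}(\cdot|S_n)$. Then $U=(U_1,\ldots,U_N)$ is side information, and
\begin{align}
(S_n,U_n)\sim(S_n,W_1),\qquad U_n\leftrightarrow S_n\leftrightarrow W.\label{eq:copy}
\end{align}
Knowing $U$ reduces the entropy of each answer at least as much as knowing $W_1$ does. By the capacity converse, $U$ must therefore carry information about $W$, and that information has to be stored somewhere. Appendix \ref{app:pseudo} gives the calculation.

\section{Conclusion}

The storage bound for capacity-achieving PIR codes follows from counting the answers needed to retrieve every message, and charging their entropy to the slack in the capacity converse. The same approach gives a coefficient linear in $K$ and extends the pseudo-message bound to all parameters. We have not determined the exact minimum storage cost at $\beta=\beta_0$.

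\appendix

\section{Proofs of Lemmas \ref{lem:storage} and \ref{lem:download}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:storage}]
Fix two databases $n\neq m$. Independently of $W$, draw a query $q$ from the common distribution of the $Q_m^{[k]}$. For each $k$, draw a key $\F_k$ from the distribution of $\F$ conditioned on $\phi_m(k,\F)=q$. By privacy, each $\F_k$ is distributed as $\F$. Write $\G=(\F_1,\ldots,\F_K)$, and in round $k$ retrieve $W_k$ using the key $\F_k$.

Let $B_1$ consist of the round-$1$ answers of the $N-1$ databases other than $n$. For $k\geq2$, let $B_k$ consist of the round-$k$ answers of the $N-2$ databases other than $n$ and $m$. Given $\G$, the answers of database $n$ can be computed from $S_n$, while database $m$ always repeats the answer it gave in $B_1$. Hence $(S_n,B_{1:k},\G)$ determines $W_{1:k}$ for every $k$, and
\begin{align}
K=H(W|\G)&\leq H(S_n,B_{1:K}|\G)\notag\\
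&\leq H(S_n)+H(B_1|\F_1)+\sum_{k=2}^K H(B_k|S_n,W_{1:k-1},\F_k)\notag\\
&\leq\alpha_n+\sum_{j\neq n}\beta_j+(N-2)\sum_{k=2}^K R_{n,k-1}.
\end{align}
The second line is the chain rule, and the third bounds each answer separately by (\ref{eq:h}). Averaging over $n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:download}]
For any side information $Z$, any message index $k$, and any databases $n$ and $j$,
\begin{align}
Nh(Z)\geq H(A_{1:N}^{[k]}|Z,\F)&=H(W_k|Z)+H(A_{1:N}^{[k]}|Z,W_k,\F)\notag\\
&\geq H(W_k|Z)+h_n(Z,W_k)+h_j(S_n,Z,W_k).\label{eq:step}
\end{align}
The equality is by correctness. For the last step, keep only $A_n^{[k]}$ and $A_j^{[k]}$, apply the chain rule, and use that $A_n^{[k]}$ is a function of $(S_n,\F)$. Now take $Z=W_{1:k-1}$, maximize over $j$, and average over $n$, to get
\begin{align}
Nh(W_{1:k-1})\geq1+h(W_{1:k})+R_k,\qquad k=1,\ldots,K.\label{eq:rec}
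\end{align}
Multiply by $N^{-k}$ and sum over $k$. The $h$ terms telescope, leaving $\beta\geq h(\emptyset)\geq\beta_0+\sum_{k=1}^K N^{-k}R_k$.
\end{proof}

\section{Proofs of Proposition \ref{prop:slope} and Corollary \ref{cor:interval}}\label{app:slope}

Chebyshev's sum inequality states that two nonincreasing sequences of length $M$ satisfy $(\sum_i a_i)(\sum_i b_i)\leq M\sum_i a_ib_i$. It follows by expanding $\sum_{i,j}(a_i-a_j)(b_i-b_j)\geq0$.

\begin{proof}[Proof of Proposition \ref{prop:slope}]
Both $R_k$ and $N^{-k}$ are nonincreasing in $k$. Chebyshev's inequality and Lemma \ref{lem:download} thus give $\gamma\sum_{k=1}^{K-1}R_k\leq(K-1)(\beta-\beta_0)$. Substitute this in Lemma \ref{lem:storage}, and note that $\gamma\geq1/N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:interval}]
Proposition \ref{prop:slope} gives $\alpha\geq\alpha_{\rm u}(\beta)-g(\beta)$, where
\begin{align}
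g(\beta)=\alpha_{\rm u}(\beta)-K+(N-1)\beta+\frac{(N-2)(K-1)}{\gamma}(\beta-\beta_0).
\end{align}
As $g$ is affine, it suffices to check that $g<1$ at both endpoints. First, $g(\beta_0)=1-N^{-K}$. Next, put $\gamma'=\sum_{k=1}^{K-1}(N-1)^{-k}$, so that $\beta_1=(1+\gamma')/N$, while $\beta_0=(1+\gamma)/N$. From
\begin{align}
(N-2)\gamma'=1-(N-1)^{1-K}\leq1-N^{1-K}=(N-1)\gamma
\end{align}
we obtain $(N-2)(\beta_1-\beta_0)\leq\gamma/N$ and $\beta_1<\frac{N-1}{N(N-2)}$. Therefore
\begin{align}
g(\beta_1)<-\frac KN+\frac{(N-1)^2}{N(N-2)}+\frac{K-1}{N}=1+\frac{1}{N(N-2)}-\frac1N\leq1,
\end{align}
where the last step uses $N\geq3$.
\end{proof}

\section{Proof of Theorem \ref{thm:pseudo}}\label{app:pseudo}

\begin{proof}
We bound the two terms of $K=I(W;U)+H(W|U)$.

The $U_n$ are conditionally independent given $W$, so $I(W;U)\leq\sum_n I(W;U_n)$. By (\ref{eq:copy}),
\begin{align}
I(W;U_n)=I(S_n;W_1)&=H(S_n)-(K-1)+H(W_{2:K}|S_n,W_1)\notag\\
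&\leq\alpha_n-(K-1)+(N-1)(K-1)R_{n,1}.\label{eq:info}
\end{align}
The inequality holds because, given $(S_n,W_1,\F)$, each of the other $K-1$ messages is determined by $N-1$ answers.

For the second term, drop the last summand of (\ref{eq:step}), average over $n$, and iterate from $Z=U$ along any ordering $\pi$ of the messages. This gives
\begin{align}
h(U)\geq\sum_{k=1}^K N^{-k}H(W_{\pi(k)}|W_{\pi(1)},\ldots,W_{\pi(k-1)},U).
\end{align}
As in Han's inequality \cite{Han}, let $e_k$ be the average of the $k$th conditional entropy over all $\pi$. Then $\sum_k e_k=H(W|U)$, and removing $W_{\pi(1)}$ from the conditioning shows that $e_{k+1}\leq e_k$. Chebyshev's inequality yields $h(U)\geq\beta_0H(W|U)/K$. On the other hand, $h_n(U)\leq h_n(U_n)=h_n(W_1)$ by (\ref{eq:h}) and (\ref{eq:copy}). Thus $H(W|U)\leq Kh(W_1)/\beta_0$, and together with (\ref{eq:info}),
\begin{align}
K\leq N(\alpha-K+1)+N(N-1)(K-1)R_1+\frac{K}{\beta_0}h(W_1).\label{eq:sum}
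\end{align}

Finally, (\ref{eq:rec}) for $k=2,\ldots,K$ gives $h(W_1)-\gamma\geq0$, and (\ref{eq:rec}) for $k=1$ gives $R_1+(h(W_1)-\gamma)\leq N(\beta-\beta_0)$. By the definition of $\lambda$, (\ref{eq:sum}) now implies
\begin{align}
K-\frac{K\gamma}{\beta_0}\leq N(\alpha-K+1)+\lambda N(\beta-\beta_0).
\end{align}
Since $\beta_0-\gamma=N^{-K}$, the left side equals $K(N-1)/(N^K-1)$. Dividing by $N$ gives (\ref{eq:pseudo}).
\end{proof}

\end{document}
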